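\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\oT}{\overline T}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\wb}{w_\bullet}
\newcommand{\dwb}{\dot w_\bullet}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Symmetric spaces and the full flag variety]{Total Positivity in Symmetric Spaces via the Full Flag Variety}
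\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bao's structure theorem for the totally nonnegative part of a symmetric space $G/K$. A morphism from $G/K$ to the flag variety of $G$ identifies each cell with the product of a totally positive Richardson cell and a positive torus. We show by induction that the union of these products is stable under the Chevalley involution, over any subsemifield of $\BR_{>0}$. This symmetry implies both that the union is closed and that the transition maps are subtraction-free. No classification of symmetric pairs is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Lusztig \cite{Lu94} attached to a pinned split reductive group $G$ a totally positive part $G_{>0}$, and to its flag variety a totally nonnegative part. The cells of the latter were parametrized by Marsh and Rietsch \cite{MR}, and their closures were determined by Rietsch \cite{Ri}. Bao \cite{Bao} has recently carried this picture over to symmetric spaces, using a definition different from the earlier one in \cite{Lu22}. In this paper we give a simpler proof of the main theorem of \cite{Bao}, in the generality in which it is stated there.

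\subsection{}
Let $\theta$ be an involution of $G$, normalized as in \cite{Bao} (see \S\ref{sec:groups}), with Satake diagram $(I=I_\bullet\sqcup I_\circ,\tau)$. Put $K=G^\theta$, $\CS=G/K$ and $\iota(gK)=g\theta(g)^{-1}$. Let $w_0$ and $\wb$ be the longest elements of $W$ and $W_{I_\bullet}$, and let $w^\bullet=w_0\wb$. Bao defines
\[
\CS_{\ge0}=\overline{G_{>0}K/K},\qquad
\mathring\CS_u=\iota^{-1}(B^+\dot uB^-\dot w_0\dwb),\qquad
\CS_u^{>0}=\CS_{\ge0}\cap\mathring\CS_u .
\]
All closures are taken in the Hausdorff topology on real points. There are two index sets,
\[
Q=\{u\in W\mid u\le w^\bullet\},\qquad
P=\{(v,w)\in W_{I_\bullet}\times W^{I_\bullet}\mid v\le w\},
\]
and a bijection $\phi\colon P\to Q$, $\phi(v,w)=wv^{-1}w^\bullet$ (Lemma~\ref{lem:index}). Put $\rho(u)=w_0\tau(u^{-1})w_0$ and $\sigma=\phi^{-1}\circ\rho\circ\phi$. Let $\oT=T/T^\theta$ and $r=\dim\oT$. The Marsh--Rietsch sets $G^{>0}_{\bv_+,\bw}$ and their images $H^{>0}_{\bv_+,\bw}$ under the Chevalley involution $\omega$ are recalled in \S\ref{sec:flag}.

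\begin{thmintro}[Bao]\label{thm:main}
Let $u\in Q$, $(v,w)\in P$ and $(v',w')=\sigma(v,w)$. Let $\bw$ and $\bw'$ be any reduced expressions of $w$ and $w'$.
\begin{enumerate}
\item $\CS_{\ge0}\subset(B^-K/K)\cap(B^+K/K)$.
\item The map $(g,\bar t)\mapsto gtK$ is an isomorphism of semi-algebraic varieties $G^{>0}_{\bv_+,\bw}\times\oT_{>0}\to\CS^{>0}_{\phi(v,w)}$.
\item The same formula gives an isomorphism of semi-algebraic varieties $H^{>0}_{\bv_+,\bw}\times\oT_{>0}\to\CS^{>0}_{\phi(\sigma(v,w))}$.
\item $\CS_{\ge0}=\bigsqcup_{u\in Q}\CS_u^{>0}$, and $\CS_u^{>0}\cong\BR_{>0}^{\ell(w^\bullet)-\ell(u)+r}$.
\item $\overline{\CS_u^{>0}}=\bigsqcup_{u'\in Q,\,u\le u'}\CS_{u'}^{>0}$. The cell $\CS_{>0}=\CS_e^{>0}$ is open and dense in $\CS_{\ge0}$.
\item $\CS_u^{>0}$ is a connected component of $\mathring\CS_u(\BR)$.
\item Take coordinates on $\oT_{>0}$ from any bases of the cocharacter or character lattice of $\oT$. Then the transition map
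\[
G^{>0}_{\bv_+,\bw}\times\oT_{>0}\longrightarrow\CS^{>0}_{\phi(v,w)}\longrightarrow H^{>0}_{\bv'_+,\bw'}\times\oT_{>0}
\]
is subtraction-free.
\item $\CS_{\ge0}$ is contractible.
\end{enumerate}
\end{thmintro}

\subsection{}
The proof has three steps.

First, the morphism $p\mapsto\iota(p)\dwb B^+$ identifies $\mathring\CS_u\cap(B^-K/K)$ with $R_{\wb,uw_0}\times\oT$, where $R_{\wb,uw_0}$ is an open Richardson variety in the \emph{full} flag variety. Let $\CC$ be the union of the positive parts of these products. Its cells, their closures and their openness can be read off from $G/B^+$. This replaces the partial flag variety, the poset isomorphism, Richardson's smoothness theorem and invariance of domain, which are used in \cite{Bao}.

Second, we prove that $\omega(\CC)=\CC$, by removing one Marsh--Rietsch factor at a time. The argument is valid with parameters in any subsemifield of $\BR_{>0}$, so it also gives Part~(7), with no passage to the boundary of a larger cell. It needs one rank-one identity. We prove that identity uniformly, in place of the check over Satake diagrams in \cite[\S3.3]{Bao}.

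Third, the symmetry forces $\CC$ to be closed, whence $\CC=\CS_{\ge0}$. This is the crucial point of the theorem. In \cite[\S3.4]{Bao} it rests on a lower bound for a product of generalized minors and on Springer's description of the Borel orbits of codimension one. Here it follows in a few lines from the Zariski density of $U^+_{>0}$ in $U^+$ (Proposition~\ref{prop:closed}).

The only results on total positivity that we quote are Theorem~\ref{thm:flag}, on the full flag variety, and the subtraction-free braid relations in $U^-$. From \cite{Bao} we take only the definitions and conventions.

\subsection{}
Several ingredients have earlier sources. The plan of working in the open Borel orbit and exchanging $x_i$ for $y_{\tau i}$ by a rank-one identity is Bao's, and so is the identity itself. The fact that $\alpha+\theta\alpha$ is not a root, which makes the proof of the identity uniform, is classical; compare \cite{Ar}. The passage from $(v,w)$ to $(\wb,wv^{-1}\wb)$ is familiar from Lusztig's strata in $G/P$; see \cite[\S5]{Ri}.

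The results of \S\ref{sec:semifield} are essentially known. Bao and He \cite{BH} construct Marsh--Rietsch cells and the monoid action over any semifield by means of canonical bases, and our reduction to $v=e$ follows their Proposition~6.2, as used in \cite{Bao}. We include a direct computation, in the spirit of \cite[\S11]{MR}.

The strata $\mathring\CS_u$ have since been studied by Ye \cite{Ye}, for cluster structures on $SL_n/SO_n$, and by Bao and Song \cite{BS}, for Frobenius splittings. We know of no other proof of Theorem~\ref{thm:main}.

\subsection{}
Section~2 fixes notation and treats the flag variety. In \S3.1 we construct the map to $G/B^+$, and in \S3.2 we do the rank-one calculation. The symmetry is proved in \S3.3, closedness in \S3.4, and Theorem~\ref{thm:main} in \S3.5.

\section{Preliminaries}

\subsection{Algebraic groups and involutions}\label{sec:groups}
Let $G$ be a connected reductive group over $\mathbb C$ with a pinning $(T,B^\pm,x_i,y_i;\,i\in I)$, and with the corresponding split $\BQ$-structure. Let $U^\pm$ be the unipotent radical of $B^\pm$, and let $\varphi_i\colon SL_2\to G$ be the root homomorphisms. Put $\dot s_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and define $\dot w$ by a reduced expression of $w$. We use the standard fact \cite[\S9.3]{Sp} that
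\begin{equation}\label{eq:simple}
v\alpha_m=\alpha_i\quad\Longrightarrow\quad\Int(\dot v)\circ\varphi_m=\varphi_i\qquad(v\in W,\ i,m\in I).
\end{equation}
The involution $\omega$ exchanges $x_i(a)$ and $y_i(a)$ and inverts $T$. It sends $\dot s_i$ to $\dot s_i^{-1}$.

Let $L$ be the Levi subgroup attached to $I_\bullet$ and $L'$ its derived group. Let $N^\pm$ be the unipotent radical of $LB^\pm$. The diagram involution $\tau$ acts on $G$ preserving the pinning, and we have
\[
\tau(I_\bullet)=I_\bullet,\qquad \wb s_j\wb=s_{\tau j}\ \ (j\in I_\bullet),\qquad w_0\wb=\wb w_0 .
\]
The standing assumption of \cite{Bao} is that $\langle2\rho_\bullet^\vee,\alpha_i\rangle$ is even for all $i$. Equivalently, $\dwb^2=(2\rho^\vee_\bullet)(-1)$ is central. The involution $\theta$ is then given by $\theta(t)=\dwb\tau(t)^{-1}\dwb^{-1}$ for $t\in T$ and
\[
\theta(x_i(a))=\dwb\,y_{\tau i}(-a)\,\dwb^{-1},\qquad
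\theta(y_i(a))=\dwb\,x_{\tau i}(-a)\,\dwb^{-1}.
\]
It is the identity on $L'$, it exchanges $N^+$ and $N^-$, and it commutes with $\omega$. Hence $\omega$ acts on $\CS$, and $\iota\circ\omega=\omega\circ\iota$.

\subsection{The quotient torus}\label{sec:torus}
A \emph{semifield} will mean a nonempty subset $\BF\subset\BR_{>0}$ closed under addition, multiplication and division. For a split torus $H$, let $H(\BF)$ be the group of points at which all characters take values in $\BF$, and put $H_{>0}=H(\BR_{>0})$.

We identify $\oT$ with $TK/K\subset\CS$. Since $T$ normalizes $L'\subset K$, the group $L'$ fixes $\oT$ pointwise. Now $N^-L'$ is a group containing $U^-$, and it meets $B^+$ inside $L'$. Therefore
\begin{equation}\label{eq:modL}
g,g'\in N^-L',\quad gB^+=g'B^+\quad\Longrightarrow\quad g\bar t=g'\bar t\ \text{ for all }\bar t\in\oT .
\end{equation}
The injective map $\iota$ identifies $\oT$ with a subtorus $A\subset T$ on which $\theta$ is inversion, and it identifies $\oT(\BF)$ with $A\cap T(\BF)$. Taking square roots in $A_{>0}$ shows that $\oT_{>0}=T_{>0}K/K$.

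\subsection{Total positivity on flag varieties}\label{sec:flag}
Let $U^-_{>0}$ be the set of products $y_{i_1}(t_1)\cdots y_{i_l}(t_l)$ with all $t_k>0$, along a reduced expression of $w_0$. Put $U^+_{>0}=\omega(U^-_{>0})$ and $G_{>0}=U^-_{>0}U^+_{>0}T_{>0}$. Let $\CB=G/B^+$, and let $\CB_{\ge0}$ be the closure of $U^-_{>0}B^+/B^+$. For $v\le w$ put
\[
R_{v,w}=(B^-\dot vB^+\cap B^+\dot wB^+)/B^+,\qquad R^{>0}_{v,w}=R_{v,w}\cap\CB_{\ge0}.
\]

Let $\bw=(i_1,\dots,i_l)$ be a reduced expression of $w$. A subexpression for $v$ is a partition $\{1,\dots,l\}=J^+\sqcup J^\circ$ with $v_{(l)}=v$, where $v_{(k)}$ is the ordered product of the $s_{i_j}$ over $j\in J^+$, $j\le k$. It is \emph{positive} if all the roots
\[
\gamma_k=v_{(k-1)}\alpha_{i_k}\qquad(1\le k\le l)
\]
are positive. Each $v\le w$ has exactly one positive subexpression $\bv_+$ \cite[Lemma~3.5]{MR}. Deleting the first or the last letter of a positive subexpression leaves a positive subexpression. Define
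\[
G_{\bv_+,\bw}(\BF)=\left\{g_1\cdots g_l\ \middle|\
\begin{array}{ll}
g_k=\dot s_{i_k}&\text{for }k\in J^+,\\
g_k=y_{i_k}(t_k),\ t_k\in\BF&\text{for }k\in J^\circ
\end{array}\right\}\subset U^-\dot v .
\]
We call the $t_k$ the \emph{parameters}. Put $G^{>0}_{\bv_+,\bw}=G_{\bv_+,\bw}(\BR_{>0})$ and $H^{>0}_{\bv_+,\bw}=\omega(G^{>0}_{\bv_+,\bw})$.

\begin{thm}\label{thm:flag}
Let $v\le w$.
\begin{enumerate}
\item \textup{(\cite[\S4, Proposition~5.2, Theorem~11.3]{MR})} The map $g\mapsto gB^+$ is a semi-algebraic isomorphism from $G^{>0}_{\bv_+,\bw}\cong\BR_{>0}^{\ell(w)-\ell(v)}$ onto $R^{>0}_{v,w}$. This set is open in $R_{v,w}(\BR)$.
\item \textup{(\cite[Theorem~4.1]{Ri})} $\overline{R^{>0}_{v,w}}=\bigsqcup_{v\le v'\le w'\le w}R^{>0}_{v',w'}$.
\end{enumerate}
\end{thm}

The case $(v,w)=(e,w_0)$ of (1) shows that $U^\pm_{>0}$ is open in $U^\pm(\BR)$, and hence Zariski dense in $U^\pm$.

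\subsection{Parameters in a semifield}\label{sec:semifield}
For fixed $a>0$, write $\lambda(\ve)=\left(\begin{smallmatrix}\ve&a\\0&1/\ve\end{smallmatrix}\right)$. In $SL_2$ we have
\begin{equation}\label{eq:SL2}
\begin{aligned}
\lambda(\ve)\begin{pmatrix}1&0\\t&1\end{pmatrix}
&=\begin{pmatrix}1&0\\ \frac{t}{\ve(\ve+at)}&1\end{pmatrix}\lambda(\ve+at),\\
\lambda(\ve)\begin{pmatrix}0&-1\\1&0\end{pmatrix}
&=\begin{pmatrix}1&0\\ \frac1{a\ve}&1\end{pmatrix}\begin{pmatrix}a&-\ve\\0&1/a\end{pmatrix}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:pass}
Let $g\in G^{>0}_{\bv_+,\bw}$, $i\in I$, $a\in\BF$ and $v'=\min(v,s_iv)$. Then $x_i(a)g=g'b$, where $g'\in G^{>0}_{\bv'_+,\bw}$ and $b\in B^+$ have the following properties.
\begin{enumerate}
\item If the parameters of $g$ lie in $\BF$, then so do those of $g'$. The converse holds if $v'<v$.
\item If the parameters of $g$ lie in $\BF$ and $v'=v$, then $b=n\,\dot v^{-1}x_i(a\ve)\alpha_i^\vee(\ve)\dot v$ with $\ve\in\BF$ and $n\in U^+\cap\dot v^{-1}U^-\dot v$.
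\end{enumerate}
\end{lem}

\begin{proof}
The $\gamma_j$ with $j\in J^+$, $j\le k$, are the positive roots made negative by $v_{(k)}^{-1}$, each occurring once. If $v'<v$, let $q\in J^+$ be the index with $\gamma_q=\alpha_i$; otherwise put $q=l+1$. Then $v_{(k)}^{-1}\alpha_i<0$ exactly when $k\ge q$, so $\gamma_k\ne\alpha_i$ for $k>q$. Moving $q$ from $J^+$ to $J^\circ$ replaces these $\gamma_k$ by the positive roots $s_i\gamma_k$, and so produces $\bv'_+$.

Put $\ve_0=1$, and define $\ve_k$ and $g'_k$ as follows.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
\text{case}&\ve_k&g'_k\\ \hline
\gamma_k\ne\alpha_i,\ k\in J^+&\ve_{k-1}&\dot s_{i_k}\\
\gamma_k\ne\alpha_i,\ k\in J^\circ&\ve_{k-1}&y_{i_k}\bigl(t_k\,\ve_{k-1}^{-\langle\alpha_i^\vee,\gamma_k\rangle}\bigr)\\
\gamma_k=\alpha_i,\ k\in J^\circ&\ve_{k-1}+at_k&y_{i_k}\bigl(t_k/(\ve_{k-1}\ve_k)\bigr)\\
k=q&1/a&y_{i_k}\bigl(1/(a\ve_{k-1})\bigr)
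\end{array}
\]
Let $g'=g'_1\cdots g'_l$, with parameters $t'_k$. The first half of (1) is clear. In the last two cases we have $1/\ve_{k-1}=1/\ve_k+at'_k$ and $1/\ve_{q-1}=at'_q$ respectively. So if $q\le l$ and all $t'_k$ lie in $\BF$, then all $\ve_k$ lie in $\BF$, and hence all $t_k$ do. This is the second half of (1).

Let $N_m^\pm$ be the unipotent radical of the parabolic subgroup generated by $B^\pm$ and $\varphi_m(SL_2)$. We claim that
\begin{equation}\label{eq:claim}
b_k:=(g'_1\cdots g'_k)^{-1}x_i(a)\,g_1\cdots g_k\ \in\ B^+\cap\dot v_{(k)}^{-1}N_i^-\lambda_k\dot v_{(k)},
\end{equation}
where $\lambda_k=\varphi_i(\lambda(\ve_k))$ for $k<q$, and $\lambda_k\in y_i(\BR)\alpha_i^\vee(\ve_k)$ for $k\ge q$. Note that $\dot v_{(k)}^{-1}\lambda_k\dot v_{(k)}\in B^+$ in both ranges. The case $k=l$ of the claim completes the proof, since $\varphi_i(\lambda(\ve))=x_i(a\ve)\alpha_i^\vee(\ve)$.

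The claim holds for $k=0$. Assume it for $k-1$, and put $c=\dot v_{(k-1)}$ and $m=i_k$. Then $b_{k-1}\in(U^+\cap c^{-1}N_i^-c)\,c^{-1}\lambda_{k-1}c$. The group in parentheses is a product of root subgroups, and $\alpha_m$ is not one of its roots because $\gamma_k>0$. Hence $b_{k-1}\in N_m^+\mu$, where $\mu=c^{-1}\alpha_i^\vee(\ve_{k-1})c$ in the first two cases and, by \eqref{eq:simple}, $\mu=\varphi_m(\lambda(\ve_{k-1}))$ in the last two. We have $\mu g_k\in g'_kB^+$: in the first two cases by commuting the torus element, and in the last two by \eqref{eq:SL2}. Thus $b_k=(g'_k)^{-1}b_{k-1}g_k\in B^+$.

Finally, $\dot v_{(k)}b_k\dot v_{(k)}^{-1}=(h')^{-1}(cb_{k-1}c^{-1})h$, where $h=cg_k\dot v_{(k)}^{-1}$ and $h'=cg'_k\dot v_{(k)}^{-1}$. In the first two cases $h,h'\in N_i^-$, and we take $\lambda_k=\lambda_{k-1}$. In the last two, $(h,h')$ equals $(y_i(t_k),y_i(t'_k))$ and $(1,y_i(t'_q)\dot s_i^{-1})$ respectively, and $\lambda_k=(h')^{-1}\lambda_{k-1}h$ has the required form by \eqref{eq:SL2}. This proves \eqref{eq:claim}.
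\end{proof}

\begin{lem}\label{lem:word}
The set $R_{v,w}(\BF):=G_{\bv_+,\bw}(\BF)B^+/B^+$ does not depend on $\bw$.
\end{lem}

\begin{proof}
For $v=e$ this holds because a braid move changes the parameters of $y_{i_1}(t_1)\cdots y_{i_l}(t_l)$ by subtraction-free formulas; see \cite[\S2.5]{Lu94} and \cite[Theorem~3.1]{BZ}. Otherwise choose $i$ with $s_iv<v$. By Theorem~\ref{thm:flag}(1) and Lemma~\ref{lem:pass}(1), a point $\xi\in R^{>0}_{v,w}$ has its $\bw$-parameters in $\BF$ if and only if $x_i(1)\xi\in R^{>0}_{s_iv,w}$ does. We conclude by induction on $\ell(v)$.
\end{proof}

\section{Total Positivity in Symmetric Spaces}

\subsection{The map to the flag variety}\label{sec:map}
Define
\[
\pi\colon\CS\longrightarrow\CB,\qquad\pi(p)=\iota(p)\dwb B^+ ,
\]
and put $\CS^z=\pi^{-1}(B^+\dot zB^+/B^+)$ for $z\in W$. Since $B^-\dot w_0=\dot w_0B^+$ and $\dwb^2\in T$, we have
\[
\mathring\CS_u=\CS^{uw_0}.
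\]
We therefore label strata by $z=uw_0$. This is an order-reversing bijection from $Q$ onto $\{z\mid z\ge\wb\}$. It turns $\phi(v,w)$ into $wv^{-1}\wb$, and it turns $\rho$ into $z\mapsto z^*:=\tau(z)^{-1}$. The anti-involution $z\mapsto z^*$ preserves the Bruhat order and fixes $\wb$.

Let $\CO^\pm=B^\pm K/K$ and $\Omega=B^-\dwb B^+/B^+$.

\begin{lem}\label{lem:chart}
\begin{enumerate}
\item The orbit $\CO^-$ is open in $\CS$. There is an isomorphism $\CO^-\cong\Omega\times\oT$ over $\BQ$, with first component $\pi$, which sends $g\bar t$ to $(gB^+,\bar t)$ for all $g\in U^-\dwb$ and $\bar t\in\oT$. In particular $\CS^z\cap\CO^-\cong R_{\wb,z}\times\oT$ for $z\ge\wb$.
\item $\omega(\CS^z)=\CS^{z^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The Lie algebra of $K$ contains that of $L'$, and it contains $\xi+\theta\xi$ for $\xi\in\operatorname{Lie}N^+$. Together with $\operatorname{Lie}B^-$ it therefore spans $\operatorname{Lie}G$, so $\CO^-$ is open. We have $\CO^-=N^-\oT$. For $n\in N^-$,
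\[
\iota(n\bar t)=n\,\iota(\bar t)\,\theta(n)^{-1}\in N^-TN^+ .
\]
The Gauss decomposition shows that $N^-\times\oT\to\CO^-$ is an isomorphism. The same formula gives $\pi(n\bar t)=n\dwb B^+$, and $n\mapsto n\dwb B^+$ is an isomorphism $N^-\to\Omega$. For $g\in U^-\dwb$, write $gB^+=n\dwb B^+$; then $g\bar t=n\bar t$ by \eqref{eq:modL}.

(2) Let $\iota(p)\in B^+\dot zB^+\dwb^{-1}$. The formulas of \S\ref{sec:groups} give
\[
\iota(p)=\theta(\iota(p))^{-1}\in B^-\dot{(z^*)}B^-\dwb^{-1}.
\]
Applying $\omega$, we get $\omega(p)\in\CS^{z^*}$. Both $\omega$ and $z\mapsto z^*$ are involutions, so equality holds.
\end{proof}

For a reduced expression $\bz$ of $z\ge\wb$, write $G_\bz(\BF)$ for the Marsh--Rietsch set of the positive subexpression for $\wb$ in $\bz$. Each $z\in W$ is uniquely of the form $wv^{-1}\wb$ with $w\in W^{I_\bullet}$ and $v\in W_{I_\bullet}$. The next lemma thus shows that $\phi$ is a bijection.

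\begin{lem}\label{lem:index}
Let $w\in W^{I_\bullet}$, $v\in W_{I_\bullet}$ and $x=v^{-1}\wb$. Then $wx\ge\wb$ if and only if $v\le w$. In that case $G_{\bw\bx}(\BF)=G_{\bv_+,\bw}(\BF)\,\dot x$ for any reduced expressions $\bw$ and $\bx$.
\end{lem}

\begin{proof}
The expression $\bw\bx$ is reduced. If $v\le w$, then $\bv_+$ followed by all of $\bx$ is a positive subexpression for $vx=\wb$. Conversely, if $\wb\le wx$, then $\wb=v_1x_1$ with $v_1\le w$ and $x_1\le x$. Hence $v=\wb x^{-1}\le\wb x_1^{-1}=v_1\le w$.
\end{proof}

Using Lemma~\ref{lem:chart}(1), we define subsets of $\CO^-$ by
\[
\CC_z(\BF)=R_{\wb,z}(\BF)\times\oT(\BF),\qquad\CC(\BF)=\bigsqcup_{z\ge\wb}\CC_z(\BF).
\]
Thus $\CC_z(\BF)=\CC(\BF)\cap\CS^z$. For $(v,w)\in P$ and $z=wv^{-1}\wb$, and for any reduced expressions $\bz$ and $\bw$, Lemmas~\ref{lem:word} and~\ref{lem:index} give
\begin{equation}\label{eq:cells}
\CC_z(\BF)=G_\bz(\BF)\,\oT(\BF)=G_{\bv_+,\bw}(\BF)\,\oT(\BF).
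\end{equation}

\begin{lem}\label{lem:any}
If $v\in W_{I_\bullet}$, $z\in W$ and $v\le z$, then $G_{\bv_+,\bz}(\BF)\,\oT(\BF)\subset\CC(\BF)$.
\end{lem}

\begin{proof}
Write $z=wx$ with $w\in W^{I_\bullet}$ and $x\in W_{I_\bullet}$. By Lemma~\ref{lem:word} and \eqref{eq:modL}, we may assume that $\bz=\bw\bx$. The factors belonging to $\bx$ lie in $L'$, so they act trivially on $\oT$. Deleting them leaves a Marsh--Rietsch element for a pair $(v_1,w)\in P$, and \eqref{eq:cells} applies.
\end{proof}

\subsection{The rank-one calculation}

\begin{lem}\label{lem:rankone}
Let $i\in I_\circ$, $a\in\BF$ and $\bar t\in\oT(\BF)$. Then $x_i(a)\,\bar t=\dwb\,y_{\tau i}(a')\,\bar t'$ for some $a'\in\BF$ and $\bar t'\in\oT(\BF)$.
\end{lem}

\begin{proof}
Put $\beta=-\theta\alpha_i=\wb\alpha_{\tau i}$ and $y_\beta(s)=\dwb y_{\tau i}(s)\dwb^{-1}=\theta(x_i(-s))$. Let $d=\iota(\bar t)$. Since $\theta(d)=d^{-1}$, we have $\beta(d)=\alpha_i(d)=:c\in\BF$. As $\dwb$ fixes $\oT$, applying $\iota$ reduces the lemma to finding $a'\in\BF$ and $d'\in A\cap T(\BF)$ with
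\[
x_i(a)\,d\,y_\beta(a)=y_\beta(a')\,d'\,x_i(a').
\]

Suppose that $\beta\ne\alpha_i$. Let $E$ be a root vector for $\alpha_i$, and let $\xi=[E,\theta E]$. If $\xi\ne0$, then its weight $\alpha_i+\theta\alpha_i$ is a root fixed by $\theta$. Such a root belongs to $L$, because $\theta$ exchanges $N^+$ and $N^-$, and so $\theta\xi=\xi$. But $\theta\xi=[\theta E,E]=-\xi$. Hence $\xi=0$, and $x_i$ commutes with $y_\beta$. We may take $a'=a/c$ and $d'=d$.

Suppose that $\beta=\alpha_i$. Then $y_\beta=y_i$ by \eqref{eq:simple}, and the image of $\alpha_i^\vee$ lies in $A$. With $\ve=1+a^2/c$, the first identity in \eqref{eq:SL2} gives
\[
x_i(a)\,d\,y_i(a)=x_i(a)\,y_i(a/c)\,d=y_i\Bigl(\frac a{c\ve}\Bigr)\,\alpha_i^\vee(\ve)d\;x_i\Bigl(\frac a{c\ve}\Bigr).\qedhere
\]
\end{proof}

\subsection{Symmetry under the Chevalley involution}

\begin{prop}\label{prop:stable}
For $i\in I$ and $a\in\BF$, we have $x_i(a)\,\CC(\BF)\subset\CC(\BF)$.
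\end{prop}

\begin{proof}
Let $p\in\CC_z(\BF)$ and $m=\tau i$. Choose a reduced expression $\bz$ of $z$, ending in $m$ if $zs_m<z$. Write $p=g\bar t$ with $g\in G_\bz(\BF)$ and $\bar t\in\oT(\BF)$, and write $x_i(a)g=g'b$ as in Lemma~\ref{lem:pass}.

If $i\in I_\bullet$, then $x_i(a)g$ and $g'$ lie in $N^-L'$. So $x_i(a)p=g'\bar t$ by \eqref{eq:modL}, and this lies in $\CC(\BF)$ by Lemma~\ref{lem:any}.

If $i\in I_\circ$, then $s_i\wb>\wb$, so $g'\in G_\bz(\BF)$ and Lemma~\ref{lem:pass}(2) applies. The element $n$ there lies in $U^+\cap L$. It therefore commutes with $y_m$ and fixes $\oT$. By Lemma~\ref{lem:rankone},
\[
x_i(a)p=g'n\,\dwb^{-1}x_i(a\ve)\alpha_i^\vee(\ve)\,\bar t=g'n\,y_m(a')\,\bar t'=g'y_m(a')\,\bar t'
\]
with $a'\in\BF$ and $\bar t'\in\oT(\BF)$. Note that $m\notin I_\bullet$. If $zs_m>z$, then $g'y_m(a')\in G_{\bz m}(\BF)$. If $zs_m<z$, then the last factor of $g'$ lies in $y_m(\BF)$, so $g'y_m(a')\in G_\bz(\BF)$.
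\end{proof}

\begin{prop}\label{prop:symmetry}
For $z\ge\wb$, we have $\omega(\CC_z(\BF))=\CC_{z^*}(\BF)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:chart}(2), it suffices to show that $\omega(p)\in\CC(\BF)$ for all $p\in\CC(\BF)$. Write $p=g\bar t$ with $(v,w)\in P$, $g\in G_{\bv_+,\bw}(\BF)$ and $\bar t\in\oT(\BF)$. We use induction on $\ell(w)$. If $w=e$, then $\omega(p)=\bar t^{-1}$.

Otherwise let $j$ be the first letter of $\bw$ and $g_1$ the first factor of $g$. Then $p=g_1p_1$, where $p_1$ is a point of the same kind for a pair $(v_1,w_1)\in P$ with $w_1=s_jw$. Put $z_1=w_1v_1^{-1}\wb$. By induction and Lemma~\ref{lem:chart}(2), $\omega(p_1)\in\CC_{z_1^*}(\BF)$.

If $g_1=y_j(a)$, then $\omega(p)=x_j(a)\omega(p_1)\in\CC(\BF)$ by Proposition~\ref{prop:stable}.

If $g_1=\dot s_j$, then $j\in I_\bullet$ and $v=s_jv_1$. Moreover $v\not\le w_1$, since otherwise $v$ would have a second positive subexpression in $\bw$, omitting the first letter. By Lemma~\ref{lem:index},
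\[
z_1s_{\tau j}=w_1v^{-1}\wb\not\ge\wb,\qquad\text{and hence}\qquad s_jz_1^*\not\ge\wb .
\]
But $z_1^*\ge\wb$. So $z_1^*$ has a reduced expression beginning with $j$, and every subexpression for $\wb$ in it uses the first letter. By \eqref{eq:cells}, $\omega(p_1)=\dot s_jg'\bar t'$, where $\bar t'\in\oT(\BF)$ and $g'$ is a Marsh--Rietsch element for $(s_j\wb,s_jz_1^*)$ with parameters in $\BF$. Therefore
\[
\omega(p)=\dot s_j^{-1}\omega(p_1)=g'\bar t',
\]
which lies in $\CC(\BF)$ by Lemma~\ref{lem:any}.
\end{proof}

\subsection{The totally nonnegative symmetric space}
Write $\CC=\CC(\BR_{>0})$ and $\CC_z=\CC_z(\BR_{>0})$. By Theorem~\ref{thm:flag}(1),
\begin{equation}\label{eq:product}
\CC=(\Omega\cap\CB_{\ge0})\times\oT_{>0},\qquad\CC_z=R^{>0}_{\wb,z}\times\oT_{>0}.
\end{equation}

\begin{prop}\label{prop:closed}
The set $\CC$ is closed in $\CS(\BR)$, and $\CS_{\ge0}=\CC$.
\end{prop}

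\begin{proof}
By \eqref{eq:product}, $\overline\CC\cap\CO^-=\CC$. By Proposition~\ref{prop:symmetry} we may apply $\omega$ to get $\overline\CC\cap\CO^+=\CC$.

Let $p\in\overline\CC$. The set $\{g\in G\mid gp\in\CO^-\}$ is nonempty, Zariski open, and stable under left multiplication by $B^-$. It meets the dense set $B^-U^+$, hence it meets $U^+$, and hence it meets the Zariski dense subset $U^+_{>0}$. Choose $n\in U^+_{>0}$ with $np\in\CO^-$. By Proposition~\ref{prop:stable}, $np\in\overline\CC$. Thus
\[
np\in\overline\CC\cap\CO^-=\CC\subset\CO^+ .
\]
As $\CO^+$ is stable under $U^+$, we get $p\in\overline\CC\cap\CO^+=\CC$. So $\CC$ is closed.

The set $\CC$ contains $T_{>0}K/K=\CC_{\wb}$. It is stable under all $x_i(a)$ with $a>0$ and, by symmetry, under all $y_i(a)$ with $a>0$. Hence $G_{>0}K/K\subset\CC$, and so $\CS_{\ge0}\subset\CC$.

Conversely, $\CC_{w_0}$ is dense in $\CC$ by Theorem~\ref{thm:flag}(2). By \eqref{eq:cells} for the pair $(e,w^\bullet)$, its points are of the form $y_{i_1}(t_1)\cdots y_{i_l}(t_l)tK$, along a reduced expression of $w^\bullet$, with $t_k>0$ and $t\in T_{>0}$. These are limits of points of $G_{>0}K/K$, obtained by letting the remaining parameters tend to $0$. Hence $\CC\subset\CS_{\ge0}$.
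\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:closed} and \S\ref{sec:map},
\begin{equation}\label{eq:final}
\CS_{\ge0}=\CC,\qquad\CS_u^{>0}=\CC_{uw_0}=R^{>0}_{\wb,uw_0}\times\oT_{>0}\quad(u\in Q).
\end{equation}
Put $x=v^{-1}\wb$ and $z=wx=\phi(v,w)w_0$, so that $z^*=\phi(v',w')w_0$.
\begin{itemize}
\item Part (1) holds because $\CC\subset\CO^-$ and $\omega(\CC)=\CC$.

\item In Part (2), Lemma~\ref{lem:chart}(1) identifies the given map with $(g,\bar t)\mapsto(g\dot xB^+,\bar t)$. This is an isomorphism onto $\CC_z$ by Lemma~\ref{lem:index} and Theorem~\ref{thm:flag}(1).

\item Part (3) follows by applying $\omega$ to Part (2), since $\omega(\CC_z)=\CC_{z^*}$ and $\omega(\bar t)=\bar t^{-1}$.

\item Parts (4) and (5) follow from \eqref{eq:final} and Theorem~\ref{thm:flag}. Indeed, $\ell(uw_0)-\ell(\wb)=\ell(w^\bullet)-\ell(u)$. As $\CC$ is closed, closures may be computed in $\Omega\times\oT$, where the closure of $\CC_{uw_0}$ is the union of the $\CC_y$ with $\wb\le y\le uw_0$. The cell $\CS^{>0}_e$ is open in $\CS_{\ge0}$ because $\mathring\CS_e=\CS^{w_0}$ is open in $\CS$.

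\item For Part (6), the connected set $\CS_u^{>0}$ is closed in $\mathring\CS_u(\BR)$ by definition. By Theorem~\ref{thm:flag}(1) it is open in $R_{\wb,uw_0}(\BR)\times\oT(\BR)=\mathring\CS_u(\BR)\cap\CO^-$, which is open in $\mathring\CS_u(\BR)$.

\item For Part (7), let $D=\ell(w)-\ell(v)+r$. Let $\Phi,\Psi\colon\BR_{>0}^D\to\CC_z$ be the bijections given by Part (2) for $(v,w)$ and by Part (3) for $(v',w')$. Both are restrictions of morphisms defined over $\BQ$. Choose $\mathbf a\in\BR_{>0}^D$ with coordinates algebraically independent over $\BQ$. Let $\BF$ be the set of values at $\mathbf a$ of subtraction-free rational functions, that is, of quotients of nonzero polynomials with coefficients in $\mathbb N$. This is a semifield, and any basis of characters or cocharacters identifies $\oT(\BF)$ with $\BF^r$. By \eqref{eq:cells} and Proposition~\ref{prop:symmetry},
\[
\Phi(\mathbf a)\in\CC_z(\BF)=\omega(\CC_{z^*}(\BF))=\Psi(\BF^D).
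\]
So $\Phi(\mathbf a)=\Psi(f(\mathbf a))$ for a subtraction-free map $f$. By algebraic independence, $\Phi=\Psi\circ f$ as rational maps. As $f$ is defined and positive on all of $\BR_{>0}^D$, it is the transition map $\Psi^{-1}\circ\Phi$.

\item For Part (8), choose a cocharacter $\chi$ of $T$ with $\langle\chi,\alpha_i\rangle<0$ for all $i$. The maps $\xi\mapsto\chi(s)\xi$, $0<s\le1$, preserve $\Omega\cap\CB_{\ge0}$. On $\Omega\cong N^-$ they act by conjugation, so they extend continuously to $s=0$ by the constant map with value $\dwb B^+\in\CB_{\ge0}$. Hence both factors of $\CC$ in \eqref{eq:product} are contractible.\qedhere
\end{itemize}
\end{proof}

\end{document}
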